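\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{chngcntr}
\counterwithin{section}{part}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parttheorem}{Theorem}[part]
\newtheorem{introtheorem}{Theorem}
\newtheorem{introdefinition}[introtheorem]{Definition}
\newtheorem{introquestion}[introtheorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gap}{gap}
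\DeclareMathOperator{\Lim}{Lim}

\begin{document}
\title{An almost stable Banach space containing no $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Iovino asked whether every Banach space with a basis has a block subspace which is either stable, in the sense of Krivine and Maurey, or unstable by a common margin in all of its block subspaces. We show that the answer is negative. We construct a reflexive space with an unconditional basis which contains no $\ell_p$, although its tail subspaces satisfy the stability identity up to errors that tend to zero at any prescribed rate. In particular, none of its infinite dimensional subspaces is even isomorphic to a stable space. The dichotomy also fails for a renorming of Hilbert space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The goal of this paper is to define a Banach space $\X$ with two properties that pull in opposite directions.

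a) It has finite codimensional subspaces on which the identity defining stability holds with an arbitrarily small error.

b) It has no infinite dimensional subspace isomorphic to a stable space.

All spaces are real. For a separable Banach space $Y$ we put
\[
\gap(Y)=\sup\Big|\lim_{i,\U}\lim_{j,\V}\norm{y_i+z_j}-\lim_{j,\V}\lim_{i,\U}\norm{y_i+z_j}\Big|,
\]
where the supremum is over all sequences $(y_i)_i$, $(z_j)_j$ in the unit ball $B_Y$ and all free ultrafilters $\U,\V$ on $\N$. The space $Y$ is \emph{stable} if $\gap(Y)=0$. This class, which includes $L_p$ for $1\le p<\infty$, was introduced in 1981 by J.-L. Krivine and B. Maurey, who proved the following.

\begin{introtheorem}[\cite{KM}]\label{KM}
Every infinite dimensional stable Banach space contains, for some $1\le p<\infty$ and every $\e>0$, a subspace $(1+\e)$-isomorphic to $\ell_p$.
\end{introtheorem}

It is natural to ask how far the hypothesis can be relaxed. In 2006 M. Junge, D. Kutzarova and E. Odell \cite{JKO} studied asymptotically symmetric spaces, in which iterated limits may be permuted at the cost of a fixed constant. Tsirelson's space is one of them, so they need not contain any $\ell_p$. In 2020 D. Kutzarova and P. Motakis \cite{KuM} showed that they need not contain an asymptotic $\ell_p$ subspace. A single small error is not enough either. In Tsirelson's space with parameter $\theta$ (see \cite{FJ}), the norm of a sum of three successive vectors supported in $[3,\infty)$ is at least $\theta$ times the sum of their norms, so the gap of this tail is $O(1-\theta)$. These results do not cover errors which tend to zero inside one space. That case is the subject of a recent problem of J. Iovino.

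\begin{introdefinition}[\cite{I}]
An \emph{infinite ladder of gap $\delta$} in $Y$ is a pair of sequences $(y_i)_i$, $(z_j)_j$ in $B_Y$ such that, for some $r$, we have $\norm{y_i+z_j}\le r$ if $i\le j$ and $\norm{y_i+z_j}\ge r+\delta$ if $i>j$.
\end{introdefinition}

Clearly, such a ladder forces $\gap(Y)\ge\delta$.

\begin{introquestion}[{\cite[Question 1.1]{I}}]\label{question}
Does every Banach space with a basis have a block subspace $Y$ such that either $Y$ is stable, or there is $\delta>0$ such that every block subspace of $Y$ carries an infinite ladder of gap $\delta$?
\end{introquestion}

Iovino calls this the dichotomy problem. He proves that the second alternative excludes almost isometric copies of $\ell_p$ \cite[Theorem C]{I}. He also proves that the dichotomy is true if one fixed vector of the ambient space may be added inside the norms defining a ladder \cite[Theorem D]{I}. Our main result shows that this vector cannot be removed.

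\begin{introtheorem}\label{main}
For every sequence $(\e_K)_K$ of positive numbers there is a Banach space $\X$ with a $1$-unconditional basis $(e_n)_n$ and the following properties.
\begin{enumerate}[label=(\alph*)]
\item It is reflexive and contains no isomorphic copy of any $\ell_p$.
\item For every $K\in\N$, the subspace $\X_K=[e_n:n\ge K]$ satisfies $\gap(\X_K)\le\e_K$.
\end{enumerate}
\end{introtheorem}

Take $\e_K\to0$. By (a) and Theorem~\ref{KM}, no infinite dimensional subspace of $\X$ is isomorphic to a stable space. By (b), for every $\delta>0$, every block subspace has a further block subspace without ladders of gap $\delta$. Thus Question~\ref{question} has a negative answer. The answer remains negative if the first alternative is weakened to ``$Y$ contains an isomorphic copy of some $\ell_p$''. Moreover, no rate of decay of the gaps yields the conclusion of Theorem~\ref{KM}. A simpler version of the construction gives a counterexample which is isomorphic to $\ell_2$ (Theorem~\ref{hilbert}).

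Let us describe the norm of $\X$. The first ingredient is a sequence $(q_k)_k$ of seminorms on $\ell_2$. Each of them is large somewhere in every block subspace, and only a few can be large at the same vector. Such systems are due to E. Odell and Th. Schlumprecht \cite{OS1}, who obtained them from Schlumprecht's space \cite{S}. That space is also suggested in \cite{I} as a place to look for a counterexample. We follow the method of \cite{OS1} and add one property: $q_k^2$ is almost additive on successive vectors, with an error that tends to zero as $k\to\infty$.

The second ingredient is a coding of the kind introduced by B. Maurey and H. P. Rosenthal \cite{MR} and developed by W. T. Gowers and B. Maurey \cite{GM}. As in \cite{OS2}, the norm is an implicitly defined $\ell_2$-sum of seminorms:
\[
\norm{x}=\norm{\Phi(x)}_2,\qquad \Phi(x)=\big(|x(1)|,P_1(x),|x(2)|,P_2(x),\dots\big),
\]
where $P_n(x)=2^{-n}\max\{\norm{x},G_{16^n}(x)\}$. The seminorm $G_l$ sums at most $l$ functionals along a branch of a tree. Each functional is dominated by some $q_k\circ\Phi$, and the index $k$ codes its predecessors. Long branches prevent $\ell_2$ from embedding. When two limits are interchanged, the only terms of a branch that can notice are controlled by a single $q_k$. If $k$ is large, almost additivity makes the effect small. If $k$ is small and the vectors lie in a far tail, the effect is hidden by the term $\norm{x}$ in the maximum.

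There are two parts. We construct the seminorms $q_k$ in the first and the space $\X$ in the second. Each part opens with a summary of its results.

\part{The seminorms $q_k$}

This part has two sections, in which we prove the following theorem. Vectors are regarded as scalar sequences. A seminorm $q$ is called \emph{unconditional} if $q(x)\le q(y)$ whenever $|x|\le|y|$ coordinatewise. We write $x<y$ if every element of $\supp x$ precedes every element of $\supp y$.

\begin{parttheorem}\label{colors}
Let $(\delta_k)_k$ be a non-increasing sequence of positive numbers. There are unconditional seminorms $q_k$, $k\in\N$, on $\ell_2$ with the following properties.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} $q_k(y)\le\norm{y}_2$ for every $y$.
\item\label{Q2} $\sum_{k\in F}q_k(y)\le\sqrt{2\#F}\,\norm{y}_2$ for every $y$ and every finite $F\subset\N$.
\item\label{Q3} If $y=y_1+y_2+y_3$ is a sum of successive vectors of $c_{00}$, then
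\[
\Big|q_k(y)-\Big(\sum_{i=1}^3q_k(y_i)^2\Big)^{1/2}\Big|\le\delta_k\norm{y}_2 .
\]
\item\label{Q4} For every $k$ and every normalized block sequence $(w_j)_j$ in $\ell_2$ there is $b\in c_{00}$ with $\norm{b}_2=1$ and $q_k(\sum_jb_jw_j)\ge1/8$.
\end{enumerate}
\end{parttheorem}

The first section contains the definition and the proofs of \ref{Q1}--\ref{Q3}. The second is devoted to \ref{Q4}. Only the statement of the theorem is used in Part 2.

\section{The definition of the seminorms}

\begin{notation}
Products, quotients, roots and minima $x\wedge y$ of sequences are taken coordinatewise. We write $\ip{f}{x}=\sum_if(i)x(i)$. The restriction of $x$ to $E\subset\N$ is $Ex$, and $c_{00}^+$ is the set of non-negative elements of $c_{00}$.

Put $\varphi(t)=\log_2(t+1)$. The norm of Schlumprecht's space $S$ \cite{S} is unconditional and satisfies
\[
\norm{u}_S=\max\Big\{\norm{u}_\infty,\ \sup_{m\ge2}\frac{|u|_m}{\varphi(m)}\Big\},\qquad
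|u|_m=\sup_{E_1<\dots<E_m}\sum_{r=1}^m\norm{E_ru}_S .
\]
The norms $|\cdot|_m$ increase with $m$, and $\norm{u}_S\le|u|_m\le\varphi(m)\norm{u}_S$. If $u<u'$ then $|u|_m+|u'|_m\le|u+u'|_{2m}$.
\end{notation}

We average these norms in order to make them almost additive. Put $\theta_k=(1+\delta_k)^{-1}$. We choose integers $m_1\le M_1\le m_2\le M_2\le\cdots$ inductively. Take $m_k$ so large that
\begin{equation}\label{mk}
\varphi(m_k)\ge\max\{4^k,1/\delta_k\}\quad\text{and, if }k\ge2,\quad M_{k-1}\varphi(m_k)\le\sqrt{m_k},
\end{equation}
and define
\[
N_k(u)=(1-\theta_k)\sum_{t=0}^\infty\theta_k^t\,|u|_{2^tm_k},\qquad u\in c_{00}.
\]
Since $\varphi(2^tm)\le\varphi(m)+t$ and $(1-\theta_k)\sum_tt\theta_k^t=1/\delta_k$, we have
\begin{equation}\label{Nbounds}
\norm{u}_S\le|u|_{m_k}\le N_k(u)\le2\varphi(m_k)\norm{u}_S .
\end{equation}
Next take $T$ with $(1-\theta_k)\sum_{t>T}\theta_k^t\varphi(2^tm_k)\le1$ and put $M_k=2^Tm_k$. Then
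\begin{equation}\label{Ncompare}
N_k(u)\le2|u|_{M_k},\qquad\text{and hence}\qquad N_k\le2N_l\ \text{ for all }l\ge k .
\end{equation}
Shifting the index $t$ by one gives
\begin{equation}\label{Nadd}
N_k(u)+N_k(u')\le\theta_k^{-1}N_k(u+u')\qquad\text{whenever }u<u'.
\end{equation}

\begin{definition}
For $k\in\N$ let
\begin{align*}
U_k&=\{u\in c_{00}^+:N_k(u)\le1\},\\
V_k&=\Big\{v\in c_{00}^+:\ip{v}{w}\le\frac{N_{k+1}(w)}{2\varphi(m_{k+1})}\text{ for all }w\in c_{00}\Big\},
\end{align*}
and $A_k=\{\sqrt{uv}:u\in U_k,\ v\in V_k\}$.For $y\in\ell_2$ we set $q_k(y)=\sup\{\ip{a}{|y|}:a\in A_k\}$.
\end{definition}

The sets $U_k$ and $V_k$ are closed under restrictions to subsets of $\N$.

\begin{lemma}
Properties \ref{Q1} and \ref{Q2} hold.
\end{lemma}

\begin{proof}
By \eqref{Nbounds}, $\ip{v}{u}\le\norm{u}_S\le1$ for all $u\in U_k$, $v\in V_l$ and all $k,l$. Hence $A_k\subset B_{\ell_2}$, which is \ref{Q1}.

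Let $k<l$, $a=\sqrt{uv}\in A_k$ and $a'=\sqrt{u'v'}\in A_l$. By \eqref{Ncompare}, $N_{k+1}(u')\le2$, so $\ip{v}{u'}\le1/\varphi(m_{k+1})\le4^{-k-1}$. The Cauchy--Schwarz inequality gives
\[
\ip{a}{a'}\le\ip{v'}{u}^{1/2}\ip{v}{u'}^{1/2}\le2^{-k-1}.
\]
Therefore any choice of $a_k\in A_k$, $k\in F$, satisfies
\[
\Big\|\sum_{k\in F}a_k\Big\|_2^2\le\#F+2\#F\sum_{k\ge1}2^{-k-1}=2\#F,
\]
and \ref{Q2} follows.
\end{proof}

\begin{lemma}
If $y<z$ in $c_{00}$, then
\[
\theta_k\big(q_k(y)^2+q_k(z)^2\big)\le q_k(y+z)^2\le\theta_k^{-1}\big(q_k(y)^2+q_k(z)^2\big).
\]
Consequently, \ref{Q3} holds.
\end{lemma}

\begin{proof}
Split $\N$ into intervals $E_1<E_2$ which support $y$ and $z$ respectively. For $u\in U_k$ and $v\in V_k$, homogeneity gives
\[
\ip{\sqrt{uv}}{|y+z|}\le N_k(E_1u)^{1/2}q_k(y)+N_k(E_2u)^{1/2}q_k(z).
\]
The upper estimate follows from \eqref{Nadd} and the Cauchy--Schwarz inequality.

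For the lower estimate, take $u_i\in U_k$ and $v_i\in V_k$ supported in $E_i$, and $\lambda_1,\lambda_2\ge0$ with $\lambda_1^2+\lambda_2^2=1$. Then $\lambda_1^2u_1+\lambda_2^2u_2\in U_k$. By \eqref{Nadd} for $N_{k+1}$, and since $\theta_k\le\theta_{k+1}$, we also have $\theta_k(v_1+v_2)\in V_k$. Thus
\[
\sqrt{\theta_k}\,\big(\lambda_1\sqrt{u_1v_1}+\lambda_2\sqrt{u_2v_2}\big)\in A_k ,
\]
and it remains to take the supremum over all the choices.

Finally, let $y=y_1+y_2+y_3$ be as in \ref{Q3} and put $B=(\sum_iq_k(y_i)^2)^{1/2}$. Two applications of the estimates give $\theta_kB\le q_k(y)\le\theta_k^{-1}B$. Since $B\le\norm{y}_2$ and $1-\theta_k\le\theta_k^{-1}-1=\delta_k$, we obtain \ref{Q3}.
\end{proof}

\section{The seminorms on block subspaces}

We now prove \ref{Q4}. We need the following result of Schlumprecht.

\begin{proposition}[{\cite[Lemmas 4 and 6]{S}}]\label{schl}
Let $(u_d)_{d\ge2}$ be a block sequence in $S$. Assume that each $u_d$ is the average of a normalized block sequence of length $d$ which is $C_d$-equivalent to the unit vector basis of $\ell_1^d$, and that $C_d\to1$. Then, for every $n$,
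\[
\lim_{d_1\to\infty}\cdots\lim_{d_n\to\infty}\norm{u_{d_1}+\dots+u_{d_n}}_S=\frac{n}{\varphi(n)} .
\]
\end{proposition}

The next lemma is a form of the transfer argument of Odell and Schlumprecht, based on the entropy proof of Lozanovskii's factorization. We include the proof of the version we need.

\begin{lemma}[cf.\ \cite{OS1}]\label{transfer}
Let $(w_j)_j$ be a normalized block sequence in $\ell_2$ and $d\ge2$. There are a unit vector $y$ in the linear span of $(w_j)_j$ and $u,v\in c_{00}^+$, supported in $\supp y$, such that
\begin{enumerate}[label=(\roman*)]
\item $u$ is the average of a normalized block sequence of length $d$ in $S$ which is $(1-1/d)^{-1}$-equivalent to the unit vector basis of $\ell_1^d$;
\item $\norm{v}_{S^*}\le1$ and $\ip{\sqrt{uv}}{|y|}\ge e^{-1/8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h\in c_{00}^+$ with $\norm{h}_1=1$. Among the non-negative vectors $u\in B_S$ with support $\supp h$, let $u_h$ maximize $\ip{h}{\log u}$. Then $\norm{u_h}_S=1$. On $\supp h$ put
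\[
v_h=h/u_h,\qquad D(h)=\ip{h}{\log(u_h/h)}.
\]
For a non-negative $w\in B_S$ supported in $\supp h$, the derivative of $\ip{h}{\log((1-t)u_h+tw)}$ at $t=0$ is $\ip{v_h}{w}-1$, and it is non-positive. Hence $\norm{v_h}_{S^*}\le1$.

Suppose that $h=\frac1n\sum_{s=1}^nh_s$, where $h_1<\dots<h_n$ are probability vectors. Let $\alpha_s$ be the norm in $S$ of the restriction of $u_h$ to $\supp h_s$. Then $\sum_s\alpha_s\le\varphi(n)$, and by the concavity of the logarithm
\begin{equation}\label{entropy}
D(h)\le\frac1n\sum_{s=1}^n\big(D(h_s)+\log(n\alpha_s)\big)\le\frac1n\sum_{s=1}^nD(h_s)+\log\varphi(n).
\end{equation}

Put $\eta=d^{-2}$ and choose $T$ with $\log\varphi(d^T)<\eta T$. For $0\le t\le T$, split $w_1^2,\dots,w_{d^T}^2$ into consecutive groups of size $d^t$ and form the average of each group. Let $D_t$ be the mean value of $D$ over these averages. By \eqref{entropy}, $D_T-D_0<\eta T$, so $D_t-D_{t-1}<\eta$ for some $t$. Hence some average $h$ of level $t$, written as the mean of $d$ averages $h_1<\dots<h_d$ of level $t-1$, satisfies
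\[
D(h)-\frac1d\sum_{s=1}^dD(h_s)<\eta .
\]
Let $y$ be the normalized sum of the $w_j$ in the group of $h$, so that $y^2=h$. Put $u=\frac1d\sum_su_{h_s}$ and $v=v_h$. The last inequality says that $\ip{h}{\log(u/u_h)}>-\eta$. By Jensen's inequality,
\[
\ip{\sqrt{uv}}{|y|}=\ip{h}{\sqrt{u/u_h}}\ge e^{-\eta/2}\ge e^{-1/8}.
\]
In the same way $\ip{v}{u}\ge e^{-\eta}\ge1-\eta$. Since $\ip{v}{u_{h_s}}\le1$ for all $s$, each of these numbers is at least $1-d\eta=1-1/d$. By unconditionality this proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{colors}]
Only \ref{Q4} remains. Put $n=m_{k+1}$ and $M=M_k$. Applying Lemma~\ref{transfer} to tails of $(w_j)_j$, we obtain triples $(y_d,u_d,v_d)$, $d\ge2$, with $y_2<y_3<\cdots$. By Proposition~\ref{schl} there are $d_1<\dots<d_n$ such that
\[
\Big\|\sum_{s\in I}u_{d_s}\Big\|_S\le\frac{2\#I}{\varphi(\#I)}\qquad\text{for every non-empty interval }I\subset\{1,\dots,n\}.
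\]
Let $\bar u=\sum_su_{d_s}$ and let $E_1<\dots<E_M$ be intervals. If $E_r$ meets the supports of $n_r$ of the vectors $u_{d_s}$, then $\sum_rn_r\le n+M\le2n$. When $n_r\le\sqrt n$ we have $\norm{E_r\bar u}_S\le2\sqrt n$. Otherwise $\varphi(n_r)\ge\varphi(n)/2$, and $\norm{E_r\bar u}_S\le4n_r/\varphi(n)$. By \eqref{mk} and \eqref{Ncompare},
\[
N_k(\bar u)\le2|\bar u|_M\le2\Big(2M\sqrt n+\frac{8n}{\varphi(n)}\Big)\le\frac{20n}{\varphi(n)} .
\]
The vector $\bar v=\sum_sv_{d_s}$ satisfies $\ip{\bar v}{w}\le|w|_n\le N_{k+1}(w)$ for all $w$. Thus $\varphi(n)\bar u/(20n)\in U_k$ and $\bar v/(2\varphi(n))\in V_k$. For the unit vector $y=n^{-1/2}\sum_sy_{d_s}$ we conclude that
\[
q_k(y)\ge\frac1{\sqrt{40}\,n}\sum_{s=1}^n\ip{\sqrt{u_{d_s}v_{d_s}}}{|y_{d_s}|}\ge\frac{e^{-1/8}}{\sqrt{40}}>\frac18 .\qedhere
\]
\end{proof}

\part{The space $\X$}

Throughout this part we fix a non-increasing sequence $(\delta_k)_k$ of positive numbers and seminorms $(q_k)_k$ as in Theorem~\ref{colors}. There are five sections. In the first we introduce the seminorms $G_l$ in a general setting and compute their iterated limits. In the second we define $\X$. The main result of the third section is the following.

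\begin{parttheorem}\label{nolp}
The space $\X$ contains no isomorphic copy of $c_0$ or of $\ell_p$, $1\le p<\infty$. In particular, it is reflexive.
\end{parttheorem}

In the fourth section we estimate the gaps.

\begin{parttheorem}\label{gapthm}
For every $K\in\N$ we have $\gap(\X_K)\le17\delta_K$.
\end{parttheorem}

With $\delta_K=\min\{\e_1,\dots,\e_K\}/17$, these two results give Theorem~\ref{main}. The last section contains the renorming of $\ell_2$.

\section{Special sequences and their iterated limits}\label{secspecial}

In this section $\norm{\cdot}$ is any unconditional norm on $c_{00}$, and $(Q_k)_k$ is any sequence of unconditional seminorms on $c_{00}$ such that
\begin{equation}\label{axioms}
Q_k(x)\le\norm{x}\qquad\text{and}\qquad\sum_{k\in F}Q_k(x)\le\sqrt{2\#F}\,\norm{x}
\end{equation}
for all $x$, $k$ and finite $F$. For $\gamma>0$ this gives
\begin{equation}\label{few}
\#\{k:Q_k(x)>\gamma\}\le2\norm{x}^2/\gamma^2 .
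\end{equation}

\subsection{The seminorms $G_l$}
Let $\Sigma$ be the countable set of all finite sequences $s=(f_1,\dots,f_r)$, including the empty one, of non-zero rational vectors $f_1<\dots<f_r$ in $c_{00}^+$. We write $f_s=f_1+\dots+f_r$. For $x\in c_{00}$, let $x^s$ be the restriction of $x$ to $(\max\supp f_s,\infty)$, where $\max\emptyset=0$. We fix, once and for all, an injection $\sigma:\Sigma\to\N$ such that
\begin{equation}\label{sigma}
\sigma(s)\ge\max\supp f_s .
\end{equation}

\begin{definition}
A sequence $(f_1,\dots,f_m)\in\Sigma$ is \emph{special} if, for every $r\le m$,
\[
\ip{f_r}{|x|}\le Q_{k_r}(x)\quad\text{for all }x\in c_{00},\qquad\text{where }k_r=\sigma(f_1,\dots,f_{r-1}).
\]
For $l\in\N$ we put
\[
G_l(x)=\sup\{\ip{f_s}{|x|}:s\text{ is special of length at most }l\}.
\]
\end{definition}

The special sequences form a tree, and $G_l$ is an unconditional seminorm with $G_l\le l\norm{\cdot}$.

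\begin{remark}\label{extend}
Let $s$ be special, $f_s<z$ and $0\le\alpha<Q_{\sigma(s)}(z)$. Then $s$ has a special extension $(s,f)$ with $\supp f\subset\supp z$ and $\ip{f}{|z|}>\alpha$. Indeed, the Hahn--Banach theorem gives a functional $g$ dominated by $Q_{\sigma(s)}$ with $\ip{g}{z}=Q_{\sigma(s)}(z)$. By unconditionality we may take for $f$ a rational approximation from below of the restriction of $|g|$ to $\supp z$.
\end{remark}

\begin{lemma}\label{branch}
Let $(x_j)_j$ be a block sequence and $\gamma>0$. Assume that for all $k$ and $j_0$ there is $b\in c_{00}$, supported after $j_0$, with $\norm{b}_2=1$ and $Q_k(\sum_jb_jx_j)\ge\gamma$. Then for every $l$ there is $b\in c_{00}$ with $\norm{b}_2=\sqrt l$ and $G_l(\sum_jb_jx_j)\ge\gamma l/2$.
\end{lemma}

\begin{proof}
We choose $z_1<\dots<z_l$ and a special sequence $(f_1,\dots,f_l)$ alternately. The hypothesis, with $k=\sigma(f_1,\dots,f_{r-1})$, gives $z_r$. Remark~\ref{extend} then gives $f_r$, supported in $\supp z_r$, with $\ip{f_r}{|z_r|}\ge\gamma/2$. The vector $z_1+\dots+z_l$ is as required.
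\end{proof}

\subsection{Iterated limits}

\begin{notation}\label{setting}
Let $\U$ be a free ultrafilter on $\N$. A bounded sequence $(y_i)_i$ in $c_{00}$ is \emph{$\U$-remote} if $\min\supp y_i\to\infty$ along $\U$, where $\min\emptyset=\infty$.

Fix $x\in c_{00}$ and $\U_t$-remote sequences $(y^t_i)_i$, $1\le t\le N$. Put
\[
w=x+y^1_{i_1}+\dots+y^N_{i_N},\qquad \Lim=\lim_{i_1,\U_1}\cdots\lim_{i_N,\U_N}.
\]
We suppress the dependence on the multi-index $(i_1,\dots,i_N)$ and abbreviate $y^t_{i_t}$ to $y^t$. The operation $\Lim$ is the limit along an ultrafilter on $\N^N$, whose members we call \emph{large} sets. On a large set, the vectors $x,y^1,\dots,y^N$ are successive. Finally, let
\[
H_l(x)=\sup_s\Big(\ip{f_s}{|x|}+\Lim Q_{\sigma(s)}(x^s+y^1+\dots+y^N)\Big),
\]
where $s$ ranges over the special sequences of length less than $l$.
\end{notation}

\begin{proposition}\label{formula}
In the setting of Notation~\ref{setting}, the following hold.
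\begin{enumerate}[label=(\alph*)]
\item If $x=0$, then $\Lim G_l(w)\le\Lim\norm{w}+\max_t\Lim G_l(y^t)$.
\item If $(e_n)_n$ is a shrinking basis of the completion of $(c_{00},\norm{\cdot})$, then
\[
\Lim G_l(w)=\max\Big\{H_l(x),\ \max_t\Lim G_l(x+y^t)\Big\}.
\]
\end{enumerate}
\end{proposition}

Both statements come from the next lemma.

\begin{lemma}\label{alternative}
Either $\Lim G_l(w)\le H_l(x)$, or there are $t\le N$ and vectors $g_i\in c_{00}^+$, $i\in\N$, of dual norm at most one, such that
\[
\Lim G_l(w)\le\Lim G_l(x+y^t)+\sum_{u\ne t}\Lim\ip{g_{i_t}}{|y^u|}.
\]
\end{lemma}

\begin{proof}
We may assume that $\Lim G_l(w)>0$. For each multi-index choose a special sequence of length at most $l$ which attains $G_l(w)$ up to $1/i_1$. Its length is constant on a large set. Discard the final terms whose values at $|w|$ have limit zero. We obtain an integer $m\le l$ and, on a large set, special sequences $(f_1,\dots,f_m)$ such that
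\[
\Lim G_l(w)=\Lim\sum_{r=1}^m\ip{f_r}{|w|}\qquad\text{and}\qquad\Lim\ip{f_m}{|w|}>0 .
\]
Put $k_r=\sigma(f_1,\dots,f_{r-1})$. Each $k_r$ is either constant on a large set or tends to infinity. Since $\sigma$ is injective, $k_r$ determines $f_1,\dots,f_{r-1}$ and $k_1,\dots,k_{r-1}$.

If $k_m$ is constant on a large set, then so is $s=(f_1,\dots,f_{m-1})$. On a smaller large set all the $y^t$ are supported after $f_s$, and
\[
\sum_{r=1}^m\ip{f_r}{|w|}\le\ip{f_s}{|x|}+Q_{\sigma(s)}(x^s+y^1+\dots+y^N).
\]
This gives the first alternative.

Suppose now that $k_m\to\infty$. By \eqref{few}, $\Lim Q_{k_m}(x)=0$, whereas $\Lim Q_{k_m}(w)>0$. Hence there are $t\le N$ and $\gamma>0$ with $\Lim Q_{k_m}(y^t)>\gamma$.

\smallskip
\textit{Claim.} On a large set, $k_m$ depends only on $i_t$.

\smallskip
Indeed, by \eqref{few} the sets $D_i=\{k:Q_k(y^t_i)>\gamma\}$ have uniformly bounded cardinalities, and $k_m\in D_{i_t}$ on a large set. The position of $k_m$ in the increasing enumeration of $D_{i_t}$ takes finitely many values, so it is constant on a large set. This proves the Claim.

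It follows that $f_1,\dots,f_{m-1}$ and $k_1,\dots,k_m$ depend only on $i_t$ on a large set. Let $r_0$ be the last index for which $k_{r_0}$ is constant on a large set. It exists because $k_1=\sigma(\emptyset)$, and $r_0<m$. We may therefore write $f_{r_0}=g_{i_t}$ on a large set, with $g_i=0$ for the values of $i$ that do not occur. By \eqref{axioms}, each $g_i$ has dual norm at most one.

We show that
\begin{equation}\label{vanish}
\Lim\ip{f_r}{|y^u|}=0\qquad\text{if }r\ne r_0\text{ and }u\ne t .
\end{equation}
If $r<r_0$, then $f_r$ is constant on a large set, and \eqref{vanish} is clear. If $r>r_0$, then $k_r$ is a function of $i_t$ which tends to infinity along $\U_t$, and it suffices to prove that $\Lim Q_{k_r}(y^u)=0$. For $u<t$, the limit in $i_t$ is taken while $y^u$ is fixed, and it is zero by \eqref{few}. For $u>t$, the limit in $i_u$ is taken first. It gives $\beta_{k_r}$, where $\beta_k=\lim_{i,\U_u}Q_k(y^u_i)$. The bound \eqref{few} passes to the limit, so $\beta_k\to0$ as $k\to\infty$. This proves \eqref{vanish}.

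On a large set $|w|=|x+y^t|+\sum_{u\ne t}|y^u|$ and $\sum_r\ip{f_r}{|x+y^t|}\le G_l(x+y^t)$. Together with \eqref{vanish}, this gives the second alternative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{formula}]
(a) We have $H_l(0)\le\Lim\norm{w}$. In the second alternative of Lemma~\ref{alternative}, $\sum_{u\ne t}\ip{g_{i_t}}{|y^u|}\le\norm{w}$ on a large set. The inequality follows in both cases.

(b) By unconditionality $\Lim G_l(w)\ge\Lim G_l(x+y^t)$ for every $t$, and by Remark~\ref{extend} $\Lim G_l(w)\ge H_l(x)$. For the converse it suffices to show that $\Lim\ip{g_{i_t}}{|y^u|}=0$ for $u\ne t$ in Lemma~\ref{alternative}. If $u>t$, this holds because each $g_i$ is finitely supported. If $u<t$, the limit equals $\lim_{i,\U_u}g(|y^u_i|)$, where $g$ is the weak$^*$ limit of $(g_i)_i$ along $\U_t$. It is zero because the basis is shrinking.
\end{proof}

\section{The norm of $\X$}

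Let $\mathcal P$ be the set of all sequences $P=(P_n)_n$ of unconditional seminorms on $c_{00}$ with $P_n\le2^{1-n}\norm{\cdot}_1$, ordered pointwise. For $P\in\mathcal P$ and $x\in c_{00}$ put
\[
\Phi_P(x)=\big(|x(1)|,P_1(x),|x(2)|,P_2(x),\dots\big)\in\ell_2,
\]
\[
\norm{x}_P=\norm{\Phi_P(x)}_2,\qquad Q^P_k(x)=q_k(\Phi_P(x)).
\]
Every coordinate of $\Phi_P$ is an unconditional seminorm. Hence $\norm{\cdot}_P$ is an unconditional norm and the $Q_k^P$ are unconditional seminorms. They satisfy \eqref{axioms} by \ref{Q1} and \ref{Q2}. Let $G^P_l$ be the corresponding seminorms of Section~\ref{secspecial}.

\begin{lemma}
There is $P\in\mathcal P$ such that $P_n=2^{-n}\max\{\norm{\cdot}_P,G^P_{16^n}\}$ for every $n$.
\end{lemma}

\begin{proof}
Denote the right hand side by $T(P)_n$. For $P\in\mathcal P$ we have $\norm{x}_P^2\le(1+\frac43)\norm{x}_1^2$, so $\norm{x}_P\le2\norm{x}_1$. The terms of a special sequence have disjoint supports and dual norm at most one, so also $G^P_l(x)\le2\norm{x}_1$. Thus $T$ maps $\mathcal P$ into itself.

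If $P\le P'$, then $Q^P_k\le Q^{P'}_k$, and every special sequence for $P$ is special for $P'$. Hence $T$ preserves the order. Let $P$ be the pointwise supremum of all $P'\in\mathcal P$ with $P'\le T(P')$; the zero sequence is one of them. Then $P\in\mathcal P$ and $P\le T(P)$. It follows that $T(P)\le T(T(P))$, and therefore $T(P)\le P$.
\end{proof}

\begin{definition}
We fix such a $P$ and drop it from the notation, so that
\begin{equation}\label{implicit}
\norm{x}^2=\norm{x}_2^2+\sum_{n=1}^\infty P_n(x)^2,\qquad P_n(x)=2^{-n}\max\{\norm{x},G_{16^n}(x)\}.
\end{equation}
The space $\X$ is the completion of $(c_{00},\norm{\cdot})$.
\end{definition}

The unit vectors form a $1$-unconditional basis of $\X$, with $1\le\norm{e_n}\le2$.

\subsection{Iterated limits of $\Phi$}
We return to Notation~\ref{setting}, now in $\X$. Let $\psi^t\in\ell_2$ be the coordinatewise limit of $\Phi(y^t_i)$ along $\U_t$, and put
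\[
R^t_i=\Phi(y^t_i)-\psi^t,\qquad\rho_t=\lim_{i,\U_t}\norm{R^t_i}_2,\qquad\alpha_{t,k}=\lim_{i,\U_t}q_k(R^t_i).
\]
The vectors $R^t_i$ tend weakly to zero along $\U_t$, so $\rho_t\le\lim_{i,\U_t}\norm{y^t_i}$. These quantities depend only on the $t$-th sequence and its ultrafilter. Let $\Psi(x)\in\ell_2$ be the coordinatewise limit $\Lim\Phi(w)$, that is,
\[
\Psi(x)=\big(|x(1)|,\Lim P_1(w),|x(2)|,\Lim P_2(w),\dots\big).
\]

\begin{lemma}\label{split}
We have $\Lim\norm{\Phi(w)-\Psi(x)-\sum_tR^t_{i_t}}_2=0$. Consequently,
\begin{equation}\label{normlimit}
\Lim\norm{w}^2=\norm{\Psi(x)}_2^2+\sum_{t=1}^N\rho_t^2
\end{equation}
and, if $N=2$, then for every $k$
\begin{equation}\label{Qlimit}
\Big|\Lim Q_k(w)-\big(q_k(\Psi(x))^2+\alpha_{1,k}^2+\alpha_{2,k}^2\big)^{1/2}\Big|\le\delta_k\Lim\norm{w}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Delta=\Phi(x)+\sum_t\Phi(y^t)-\Phi(w)$. By the triangle inequality $\Delta\ge0$. On a large set, unconditionality gives $\Phi(w)\ge\max_t\Phi(y^t)$ coordinatewise. Hence
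\[
0\le\Delta\le\Phi(x)+\sum_{t<u}\Phi(y^t)\wedge\Phi(y^u)\le\Gamma+\sum_{t<u}\Phi(y^t)\wedge|R^u_{i_u}|,
\]
where $\Gamma=\Phi(x)+N\sum_u\psi^u$ is a fixed vector of $\ell_2$.

For $t<u$ and fixed $i_t$, the vectors $\Phi(y^t)\wedge|R^u_i|$ are dominated by $\Phi(y^t)$ and tend to zero coordinatewise along $\U_u$. They therefore tend to zero in $\ell_2$. Thus $\Lim\norm{E\Delta}_2\le\norm{E\Gamma}_2$ for every tail $E$ of $\N$. As $\Delta$ converges coordinatewise, it converges in norm. So does
\[
\Phi(w)-\sum_tR^t_{i_t}=\Phi(x)+\sum_t\psi^t-\Delta,
\]
and its limit must be $\Psi(x)$.

For every $\e>0$, on a large set, the vectors $\Psi(x),R^1_{i_1},\dots,R^N_{i_N}$ are within $\e$ in $\ell_2$ of successive vectors of $c_{00}$. This gives \eqref{normlimit} and, by \ref{Q1} and \ref{Q3}, also \eqref{Qlimit}.
\end{proof}

\section{Block sequences in $\X$}

In this section we prove Theorem~\ref{nolp}. Sufficiently spread sums of normalized blocks grow at most as in $\ell_2$, which excludes $\ell_p$ for $p<2$. On the other hand, no normalized block sequence is dominated by the basis of $\ell_2$, which excludes the remaining spaces.

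\begin{proposition}\label{upper}
Let $(x_j)_j$ be a normalized block sequence in $\X$ and $\U$ a free ultrafilter. For every $N$,
\[
\lim_{j_1,\U}\cdots\lim_{j_N,\U}\norm{x_{j_1}+\dots+x_{j_N}}\le5\sqrt N .
\]
\end{proposition}

\begin{proof}
We use Notation~\ref{setting} with $x=0$ and $N$ copies of $(x_j)_j$. Let $A=\Lim\norm{w}$ and $p_n=\lim_{j,\U}P_n(x_j)$, so that $\sum_np_n^2\le1$. By Proposition~\ref{formula}(a) and \eqref{implicit},
\[
\Lim P_n(w)\le2^{-n}A+p_n .
\]
Since $\sum_n4^{-n}=1/3$, we get $\norm{\Psi(0)}_2\le A/\sqrt3+1$. Now \eqref{normlimit} gives $A\le A/\sqrt3+1+\sqrt N$, and hence $A\le5\sqrt N$.
\end{proof}

\begin{lemma}\label{escape}
Every normalized block sequence in $\X$ has a subsequence $(x_j)_j$ for which there are $\gamma>0$ and a normalized block sequence $(w_j)_j$ in $\ell_2$ with $\Phi(x_j)\ge\gamma w_j\ge0$ for all $j$.
\end{lemma}

\begin{proof}
Let $(x_j)_j$ be the given sequence and $\U$ a free ultrafilter. Let $\psi$ be the coordinatewise limit of $\Phi(x_j)$ along $\U$, and put $\rho=\lim_{j,\U}\norm{\Phi(x_j)-\psi}_2$. We show that $\rho>0$.

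Put $K_j=\min\supp x_j$. In any special sequence, the first term whose support meets $\supp x_j$ has value at most one at $|x_j|$. By \eqref{sigma}, each later term is dominated by some $Q_k$ with $k\ge K_j$. Hence
\[
G_l(x_j)\le1+l\Big(\sup_{k\ge K_j}q_k(\psi)+\norm{\Phi(x_j)-\psi}_2\Big).
\]
By \ref{Q2}, $q_k(\psi)\to0$. If $\rho=0$, it follows that $\lim_{j,\U}P_n(x_j)=2^{-n}$ for every $n$. The odd coordinates of $\psi$ vanish, so $\norm{\psi}_2^2=1/3$. But $\rho=0$ also gives $\norm{\psi}_2=1$, a contradiction.

Thus $\rho>0$. A gliding hump argument provides a subsequence and successive finite intervals $I_j$ with $\norm{I_j\Phi(x_j)}_2\ge\rho/2$. Take $\gamma=\rho/2$ and let $w_j$ be the normalization of $I_j\Phi(x_j)$.
\end{proof}

\begin{proposition}\label{notdominated}
No normalized block sequence in $\X$ is dominated by the unit vector basis of $\ell_2$.
\end{proposition}

\begin{proof}
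Suppose that $\norm{\sum_jb_jx_j}\le C\norm{b}_2$ for all $b\in c_{00}$. Pass to a subsequence as in Lemma~\ref{escape}. By unconditionality, $\Phi(\sum_jb_jx_j)\ge|b_i|\Phi(x_i)$ for each $i$. As the $w_j$ have disjoint supports,
\[
\Phi\Big(\sum_jb_jx_j\Big)\ge\gamma\sum_j|b_j|w_j .
\]
By \ref{Q4}, applied to the tails of $(w_j)_j$, the hypothesis of Lemma~\ref{branch} holds with constant $\gamma/8$. So for every $n$ there is $b$ with $\norm{b}_2=4^n$ such that $z=\sum_jb_jx_j$ satisfies $G_{16^n}(z)\ge16^n\gamma/16$. Then
\[
C4^n\ge\norm{z}\ge P_n(z)\ge8^n\gamma/16,
\]
which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nolp}]
If $c_0$ or $\ell_p$ embeds in a space with a basis, then some normalized block sequence is equivalent to its unit vector basis. Proposition~\ref{upper} rules this out for $1\le p<2$. Proposition~\ref{notdominated} rules it out for $p\ge2$ and for $c_0$. By James' theorem, a space with an unconditional basis which contains neither $c_0$ nor $\ell_1$ is reflexive \cite[Theorem 1.c.12]{LT}.
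\end{proof}

\begin{corollary}\label{shrinking}
The basis of $\X$ is shrinking.
\end{corollary}

\section{The gap of the tail subspaces}\label{secgap}

Theorem~\ref{gapthm} will follow from the next proposition. We write
\[
\Lim=\lim_{i,\U}\lim_{j,\V},\qquad\Lim'=\lim_{j,\V}\lim_{i,\U},
\]
and denote by $C_K$ the set of $x\in c_{00}$ with $\norm{x}\le2$ and $\supp x\subset[K,\infty)$.

\begin{proposition}\label{swap}
Let $(y_i)_i$ be $\U$-remote and $(z_j)_j$ be $\V$-remote, with all norms at most $2$. For every $x\in C_K$,
\[
\big|\Lim\norm{x+y_i+z_j}-\Lim'\norm{x+y_i+z_j}\big|\le17\delta_K .
\]
\end{proposition}

\begin{proof}
For $x\in C_K$ put $w=x+y_i+z_j$, so that $\norm{w}\le6$. Let $\Psi(x)$ and $\Psi'(x)$ be the coordinatewise limits of $\Phi(w)$ under $\Lim$ and $\Lim'$, and set
\[
d=\sup_{x\in C_K}\norm{\Psi(x)-\Psi'(x)}_2<\infty .
\]
We apply Lemma~\ref{split} to the two sequences in both orders. The numbers $\rho_t$ and $\alpha_{t,k}$ are merely interchanged. Hence \eqref{normlimit}, \eqref{Qlimit} and \ref{Q1} give, for all $x\in C_K$ and $k\ge K$,
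\begin{equation}\label{differences}
\big|\Lim\norm{w}-\Lim'\norm{w}\big|\le d,\qquad\big|\Lim Q_k(w)-\Lim'Q_k(w)\big|\le d+12\delta_K .
\end{equation}

Fix $x\in C_K$ and $n\in\N$, and put $l=16^n$. If a special sequence $s$ has $\sigma(s)<K$, then \eqref{sigma} gives $\ip{f_s}{|x|}=0$ and $x^s=x$. The corresponding term in $H_l(x)$ is then at most $\Lim\norm{w}$. By Corollary~\ref{shrinking}, Proposition~\ref{formula}(b) and \eqref{implicit}, the number $2^n\Lim P_n(w)$ is therefore the largest of
\[
\lim_{i,\U}G_l(x+y_i),\qquad\lim_{j,\V}G_l(x+z_j),\qquad\Lim\norm{w}
\]
and
\[
\sup_s\Big(\ip{f_s}{|x|}+\Lim Q_{\sigma(s)}(x^s+y_i+z_j)\Big),
\]
where now $s$ ranges only over the special sequences of length less than $l$ with $\sigma(s)\ge K$. The same description holds for $2^n\Lim'P_n(w)$, with $\Lim'$ in place of $\Lim$.

The first two of the four numbers do not depend on the order of the limits. Since $x^s\in C_K$ for every $s$, \eqref{differences} shows that the other two change by at most $d+12\delta_K$. Thus
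\[
\big|\Lim P_n(w)-\Lim'P_n(w)\big|\le2^{-n}(d+12\delta_K).
\]
The odd coordinates of $\Psi(x)$ and $\Psi'(x)$ agree. Summing the squares and taking the supremum over $x\in C_K$, we obtain
\[
d\le\frac{d+12\delta_K}{\sqrt3}.
\]
Hence $d\le12\delta_K/(\sqrt3-1)\le17\delta_K$, and \eqref{differences} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gapthm}]
Let $(a_i)_i$ and $(b_j)_j$ lie in the unit ball of $\X_K$, and let $\U,\V$ be free ultrafilters. By reflexivity the two sequences have weak limits $a$ and $b$ in that ball, along $\U$ and $\V$ respectively.

Since $a_i-a\to0$ coordinatewise along $\U$, we can restrict each $a_i-a$ to a finite interval so as to obtain a $\U$-remote sequence $(y_i)_i$ with $\lim_{i,\U}\norm{a_i-a-y_i}=0$. By unconditionality $\norm{y_i}\le2$. Define $(z_j)_j$ from $(b_j-b)_j$ in the same way. Given $\e>0$, the restriction $x$ of $a+b$ to a long initial interval belongs to $C_K$ and satisfies $\norm{a+b-x}<\e$. Proposition~\ref{swap} gives
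\[
\big|\Lim\norm{a_i+b_j}-\Lim'\norm{a_i+b_j}\big|\le17\delta_K+2\e .
\]
As $\e$ is arbitrary, the theorem follows.
\end{proof}

\section{A renorming of $\ell_2$}

If only one seminorm $G_l$ is used, no implicit definition is needed, and we obtain the following.

\begin{theorem}\label{hilbert}
For every $\lambda\ge1$ there is an equivalent unconditional norm $\norm{\cdot}_\lambda$ on $\ell_2$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item No infinite dimensional subspace is $\lambda$-isomorphic to a stable space.
\item For every $K$, the subspace $[e_n:n\ge K]$ has gap at most $12\delta_K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Section~\ref{secspecial} to the norm $\norm{\cdot}_2$ and the seminorms $Q_k=q_k$. Fix an integer $l>(96\lambda)^2$ and put $\norm{x}_\lambda=\max\{\norm{x}_2,G_l(x)\}$.

(a) Suppose that such a subspace exists. Theorem~\ref{KM} applies to the stable space, necessarily with $p=2$. After a perturbation we obtain a block sequence $(x_j)_j$ such that $\norm{x_j}_2$ converges to some $\rho$ and
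\[
\norm{b}_2\le\Big\|\sum_jb_jx_j\Big\|_\lambda\le3\lambda\norm{b}_2\qquad\text{for all }b\in c_{00}.
\]
Proposition~\ref{formula}(a) gives $\sqrt N\le\rho\sqrt N+3\lambda$ for every $N$. Hence $\rho\ge1$, and we may assume that $\norm{x_j}_2\ge1/2$ for all $j$. By \ref{Q4}, Lemma~\ref{branch} applies with $\gamma=1/16$. It gives $l/32\le3\lambda\sqrt l$, contrary to the choice of $l$.

(b) As in the proof of Theorem~\ref{gapthm}, it suffices to consider $w=x+y_i+z_j$, where $x\in c_{00}$ is supported in $[K,\infty)$, the two sequences are remote, and $\norm{w}_2\le6$. By Proposition~\ref{formula}(b) and \eqref{sigma}, $\Lim\norm{w}_\lambda$ is the largest of the four numbers displayed in the proof of Proposition~\ref{swap}, with $\norm{\cdot}_2$ and $q_k$ in place of $\norm{\cdot}$ and $Q_k$. The first three do not depend on the order of the limits. By \ref{Q3}, the fourth changes by at most $12\delta_K$ when the order is reversed.
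\end{proof}

\begin{thebibliography}{99}

\bibitem{FJ} T. Figiel and W. B. Johnson, \emph{A uniformly convex Banach space which contains no $\ell_p$}, Compositio Math. \textbf{29} (1974), 179--190.

\bibitem{GM} W. T. Gowers and B. Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. \textbf{6} (1993), 851--874.

\bibitem{I} J. Iovino, \emph{Two games, two dichotomies: stability and independence in Banach spaces}, preprint (2026), arXiv:2612.14133.

\bibitem{JKO} M. Junge, D. Kutzarova and E. Odell, \emph{On asymptotically symmetric Banach spaces}, Studia Math. \textbf{173} (2006), 203--231.

\bibitem{KM} J.-L. Krivine and B. Maurey, \emph{Espaces de Banach stables}, Israel J. Math. \textbf{39} (1981), 273--295.

\bibitem{KuM} D. Kutzarova and P. Motakis, \emph{Asymptotically symmetric spaces with hereditarily non-unique spreading models}, Proc. Amer. Math. Soc. \textbf{148} (2020), 1697--1707.

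\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I}, Springer-Verlag, Berlin, 1977.

\bibitem{MR} B. Maurey and H. P. Rosenthal, \emph{Normalized weakly null sequence with no unconditional subsequence}, Studia Math. \textbf{61} (1977), 77--98.

\bibitem{OS1} E. Odell and Th. Schlumprecht, \emph{The distortion problem}, Acta Math. \textbf{173} (1994), 259--281.

\bibitem{OS2} E. Odell and Th. Schlumprecht, \emph{On the richness of the set of $p$'s in Krivine's theorem}, Geometric Aspects of Functional Analysis, Oper. Theory Adv. Appl. \textbf{77}, Birkh\"auser, Basel, 1995, 177--198.

\bibitem{S} Th. Schlumprecht, \emph{An arbitrarily distortable Banach space}, Israel J. Math. \textbf{76} (1991), 81--95.

\end{thebibliography}

\end{document}
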